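\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\rH}{\widetilde H}
\newcommand{\subsub}[1]{\subsubsection*{#1}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\rate}{rate}

\title[Syzygies of Flow Polytopes]{Dimension-Free Syzygy Bounds for
  Transportation and Flow Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The minimal $p$-th syzygies of the toric ring of a flow polytope have
  degree at most $p\,(2\lceil\log_2(p+1)\rceil+1)$, whatever the size of
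  the graph. This includes all transportation polytopes.

  It follows that the $k$-th multiple of a flow polytope of dimension
  $d\ge2$ is Koszul for $k\ge 2\lceil\log_2 d\rceil+1$. We also show that
  it has property $N_p$ for $k\ge p(p+1)$, independently of $d$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The lattice points of a lattice polytope $P$ determine a toric ideal
$I_P$ in a polynomial ring $S$, and a graded ring $R_P=S/I_P$. A
well-known problem asks how simple this presentation must be when the
toric variety of $P$ is smooth \cite[Conjecture~2.9]{St}; see also
\cite{HPPS,MO}.

\begin{question}
  Do quadrics generate $I_P$ for every smooth lattice polytope~$P$?
\end{question}

One can ask for more.
\begin{itemize}
\item Is $R_P$ a Koszul algebra?
\item Is there a Gr\"obner basis of $I_P$ consisting of quadrics?
\end{itemize}

Haase and Paffenholz \cite{HP} answered all three questions positively
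for $3\times3$ transportation polytopes. They proposed larger
transportation polytopes and general flow polytopes as the next cases, and
raised the problem of degree bounds for them; see also \cite{Le}. Domokos
and Jo\'o \cite{DJ2} found quadratic Gr\"obner bases for all flow
polytopes of dimension at most four, other than the Birkhoff polytope
$B_3$.

For flow polytopes of arbitrary dimension there is a uniform bound on the
generators: $I_P$ is generated in degree at most three. Diaconis and
Eriksson \cite{DE} conjectured this for the Birkhoff polytopes. It was
proved for these by Yamaguchi, Ogawa and Takemura \cite{YOT}, and for all
flow polytopes by Domokos and Jo\'o \cite{DJ}.

The Koszul property depends on all syzygies, and here the bounds we know
of grow with $d=\dim P$. The $p$-th syzygies of a normal polytope have
degree at most $p+d$. The multiple $kP$ is Koszul for $k\ge d$ \cite{BGT},
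and for normal $P$ already when $k\ge(d+1)/2$ \cite{ERT}. It has property
$N_p$ for $k\ge d-1+p$ \cite{HSS}.

\subsection{Results}
We remove the dimension from the first and the last of these bounds, and
we reduce it to its logarithm in the Koszul bound. All results hold over
an arbitrary field $\K$. Let $t_p(P)$ be the largest degree of a minimal
$p$-th syzygy of $R_P$ over $S$. Thus $t_1(P)$ is the largest degree of a
minimal generator of $I_P$. In Section~\ref{sec:bounds} we prove our main
theorem.

\begin{theorem}\label{thm:syz}
  For every flow polytope $P$ and every $p\ge1$,
  \[
    t_p(P)\ \le\ p\,\bigl(2\lceil\log_2(p+1)\rceil+1\bigr).
  \]
\end{theorem}

The case $p=1$ is the theorem of \cite{YOT,DJ}, which we do not use. A
minimal $p$-th syzygy has degree at least $p+1$, so the bound is optimal
up to a factor of order $\log p$. The same argument gives linear syzygies
for multiples.

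\begin{theorem}\label{thm:Np}
  If $P$ is a flow polytope and $k\ge p(p+1)$, then $kP$ has property
  $N_p$. That is, $t_i(kP)\le i+1$ for $1\le i\le p$.
\end{theorem}

In Section~\ref{sec:koszul} we turn to the Koszul property.

\begin{theorem}\label{thm:koszul}
  If $P$ is a flow polytope of dimension $d\ge2$, then $R_{kP}$ is Koszul
  for every integer $k\ge 2\lceil\log_2 d\rceil+1$.
\end{theorem}

For example, every $100\times100$ transportation polytope has dimension
$9801$, and all its multiples from the $29$th on are Koszul.

None of the three theorems assumes smoothness. They do not decide whether
every smooth flow polytope is Koszul without dilation, and they make no
claim about Gr\"obner bases.

The proof studies all ways of splitting a flow into two parts, where a few
units of flow are allowed to violate the conservation equations. The idea
of connecting exact solutions through slightly defective ones goes back at
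least to the improper Latin squares of Jacobson and Matthews \cite{JM},
and a version of it appears in \cite{YOT}. What we add is a higher
dimensional statement: $D$ units of defect kill all homology below degree
$D$. This is shown in Section~\ref{sec:defect}. It allows us to halve the
homological degree at each step of an induction.

\subsection{Background}

\subsub{Flow Polytopes}
Let $G=(V,E)$ be a finite directed graph without directed cycles. Multiple
edges are allowed. For $x\in\R^E$, let $\partial x\in\R^V$ record outflow
minus inflow at each node. We write $b(A)=\sum_{v\in A}b_v$ for
$b\in\R^V$ and $A\subseteq V$, and similarly for sets of edges. If
$\out A$ and $\inn A$ denote the sets of edges leaving and entering $A$,
then
\[
  \partial x(A)=x(\out A)-x(\inn A).
\]
Fix $\theta\in\Z^V$ with $\theta(V)=0$. The \emph{flow polytope} of these
data is the lattice polytope
\[
  P=\{x\in\R^E_{\ge0} : \partial x=\theta\}.
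\]
We assume throughout that $P\ne\emptyset$ and $\theta\ne0$; for $\theta=0$
the polytope is a point. Flow polytopes of arbitrary directed graphs, with
integral lower and upper bounds on the edges, are lattice equivalent to
polytopes of this form \cite[Proposition~2.2]{DJ}.

The transportation polytope with row sums $\mathbf r$ and column sums
$\mathbf c$ is the flow polytope of a complete bipartite graph with
$\theta=(\mathbf r,-\mathbf c)$.

\subsub{The Capacity of a Flow}
Inequalities between vectors are meant coordinatewise, and $\N$ contains
$0$. We use the theorem of Gale and Hoffman \cite[Chapter~11]{Sch}: for
$y\in\N^E$ and $b\in\Z^V$ with $b(V)=0$, there is an $x\in\N^E$ with
$x\le y$ and $\partial x=b$ if and only if $b(A)\le y(\out A)$ for all
$A\subseteq V$.

Define the \emph{capacity} of $y\in\N^E$ by
\[
  \capa(y)=\min_{A:\ \theta(A)>0}\ \frac{\partial y(A)}{\theta(A)} .
\]
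For $\delta\in\Z^V$ with $\delta(V)=0$ put
\[
  \|\delta\|=\max_{A\subseteq V}\delta(A)=\sum_{v\in V}\delta_v^+ ,
\]
where $s^+=\max(s,0)$. Note that $\|-\delta\|=\|\delta\|$.

\begin{lemma}\label{lem:cap}
  Let $y\in\N^E$ and $a,D\in\N$.
  \begin{enumerate}
  \item If $\capa(y)\ge a$, then there is an $x\in\N^E$ with $x\le y$ and
    $\partial x=a\theta$.
  \item If $x\in\N^E$ satisfies $x\le y$ and
    $\|\partial x-a\theta\|\le D$, then
    \[
      \capa(x)\ge a-D\quad\text{and}\quad\capa(y-x)\ge\capa(y)-a-D .
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  If $\theta(A)>0$, then $a\theta(A)\le\partial y(A)\le y(\out A)$. If
  $\theta(A)\le0$, then $a\theta(A)\le0\le y(\out A)$. This gives (1). For
  (2), observe that $\theta(A)>0$ implies $\theta(A)\ge1$. So the ratio
  $\partial x(A)/\theta(A)$ differs from $a$ by at most $D$.
\end{proof}

\subsub{Toric Rings and Their Syzygies}
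The ring $R_{kP}$ is the algebra of the semigroup generated by the lattice
points of $kP$. Since $G$ has no directed cycles, $0$ is the only
$z\in\N^E$ with $\partial z=0$. It follows that $\partial z$ is never a
negative multiple of $\theta$ for $z\in\N^E$, as otherwise we could add
lattice points of $P$ to get a nonzero circulation. By
Lemma~\ref{lem:cap}(1), our semigroup therefore consists of all $z\in\N^E$
such that $\partial z=jk\theta$ for some integer $j$. This $j$ is the
degree of $z$, and $\capa(z)=jk$. In particular $R_P$ is normal, and
$R_{kP}$ is its $k$-th Veronese subring.

For a set $\sigma$ of lattice points of $kP$, let $\bar\sigma\in\N^E$ be
the sum of its elements. Every $y\in\N^E$ defines a simplicial complex
\[
  \Delta_k(y)=\{\sigma\subseteq kP\cap\Z^E : \bar\sigma\le y\}.
\]
If $z$ lies in the semigroup, then $\sigma\in\Delta_k(z)$ exactly when
$z-\bar\sigma$ also does. So \cite[Theorem~9.2]{MS} yields
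\begin{equation}\label{eq:betti}
  \dim_\K\Tor^S_p(R_{kP},\K)_z=\dim_\K\rH_{p-1}(\Delta_k(z)) ,
\end{equation}
where $S$ has one variable for each lattice point of $kP$. All homology is
taken with coefficients in $\K$.

\subsub{The Birkhoff Polytopes}
The polytope $B_n$ is the $n\times n$ transportation polytope with all
margins equal to one. A $0/1$ matrix $z$ of degree $j$ is a $j$-regular
bipartite graph. The faces of $\Delta_1(z)$ are its families of pairwise
disjoint perfect matchings. For the graph $K_{3,3}$ this complex consists
of two disjoint triangles, which accounts for the cubic generator of
$I_{B_3}$. Hence Theorem~\ref{thm:syz} is sharp for $p=1$, and some
dilation is necessary in Theorems~\ref{thm:Np} and~\ref{thm:koszul}.

\subsub{Acyclic Complexes}
A complex $X$ is \emph{$j$-acyclic} if $\rH_i(X)=0$ for all $i\le j$. So
$(-1)$-acyclic means that $X$ has a vertex, and for $j\le-2$ there is no
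condition. We need two standard facts. By the K\"unneth formula, the join
of an $(r_1-2)$-acyclic and an $(r_2-2)$-acyclic complex is
$(r_1+r_2-2)$-acyclic. The independence complex of a matroid of rank $r$
is $(r-2)$-acyclic \cite{Bj}.

The next lemma is a cellular form of Quillen's fiber lemma \cite{Qu}. We
include the short proof.

\begin{lemma}\label{lem:fiber}
  Let $X$ and $Y$ be finite polyhedral complexes, and let $Z$ be a
  subcomplex of $X\times Y$. For a cell $\sigma$ of $X$, let the fiber
  $Z_\sigma\subseteq Y$ consist of the cells $\tau$ with
  $\sigma\times\tau\in Z$. Let $j\ge0$.
  \begin{enumerate}
  \item If each $Z_\sigma$ is $(j-\dim\sigma-1)$-acyclic, then the
    projection induces a surjection $\rH_j(Z)\to\rH_j(X)$.
  \item If each $Z_\sigma$ is $(j-\dim\sigma)$-acyclic, then this map is
    injective.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Take the tensor product of the cellular chain complex of $X$ with the
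  augmented chain complex of $Y$. Let $L$ be the subcomplex spanned by all
  $\sigma\otimes\emptyset$ and all $\sigma\otimes\tau$ with
  $\tau\in Z_\sigma$. The elements $\sigma\otimes\emptyset$ span a copy of
  the chain complex of $X$, shifted down by one. The quotient is the chain
  complex of $Z$. We get an exact sequence
  \[
    H_j(L)\to H_j(Z)\to H_j(X)\to H_{j-1}(L),
  \]
  whose middle map is induced by the projection, up to sign. Filtering $L$
  by $\dim\sigma$ shows that $H_i(L)=0$ whenever
  $\rH_{i-\dim\sigma}(Z_\sigma)=0$ for all $\sigma$. Both claims follow
  for unreduced homology. They pass to reduced homology because the
  projection respects the augmentation.
\end{proof}

\section{Flows with Small Defect}\label{sec:defect}

Fix an integer $D\ge1$ and a vector $b\in\Z^V$ with $b(V)=0$. We call
$\|\partial x-b\|$ the \emph{defect} of $x\in\Z^E$. A \emph{cube} is a
product $C=\prod_{e\in E}C_e$ in which each $C_e$ is either one integer or
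an interval between two consecutive integers. For $l\le y$ in $\N^E$, let
$K(l,y)$ be the complex of all cubes in the box $\{x: l\le x\le y\}$ whose
vertices all have defect at most $D$.

\begin{proposition}\label{prop:defect}
  Suppose that there is a $q\in\N^E$ with $l\le q\le y$ and
  $\partial q=b$. Then $K(l,y)$ is $(D-1)$-acyclic.
\end{proposition}

We use the $\ell_1$-distance from $q$ as a Morse function, in the manner
of Bestvina and Brady \cite{BB}.

\subsection{Description of the Descending Links}
Every cube has a unique vertex farthest from $q$. We build $K(l,y)$ by
adding its vertices in order of increasing distance, starting with $q$.
Together with a vertex $x$ we add all cubes of $K(l,y)$ whose farthest
vertex is $x$.

Fix such an $x\ne q$, and put
\[
  \delta=\partial x-b=\partial(x-q),\qquad H=\{e\in E: x_e\ne q_e\}.
\]
Then $H\ne\emptyset$. For the rest of this section we reverse each edge
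$e\in H$ with $x_e<q_e$. With this orientation, $|x-q|$ is a nonnegative
flow supported on $H$ with boundary $\delta$. In particular,
\begin{equation}\label{eq:tail}
  \text{if $\delta_v>0$, then some edge of $H$ has tail $v$.}
\end{equation}
Moving the coordinate $e\in H$ of $x$ one step towards $q$ lowers $\delta$
by one at the tail of $e$, and raises it by one at the head.

The cubes with farthest vertex $x$ correspond to the subsets
$T\subseteq H$, where $T$ lists the coordinates that may move towards $q$.
All these cubes lie in the box, because $x$ and $q$ do. The largest defect
of a vertex of the cube $T$ is
\[
  \kappa(T)=\max_{A\subseteq V}\bigl(\delta(A)+|T\cap\inn A|\bigr).
\]
So the cubes added with $x$ are indexed by the simplicial complex
\[
  \Sigma=\{T\subseteq H:\kappa(T)\le D\}.
\]
Their faces not containing $x$ have been added earlier. The cube $T$ has
dimension $|T|$, and hence the relative homology of this step in degree
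$j$ is $\rH_{j-1}(\Sigma)$.

For $T\subseteq H$, let $T_v$ be the set of edges in $T$ with tail $v$,
and put
\[
  f_v(T)=(\delta_v-|T_v|)^+ .
\]
The next lemma says that $f_v(T)$ more edges with tail $v$ can be added to
$T$ at no cost.

\begin{lemma}\label{lem:free}
  For all $T,U\subseteq H$,
  \[
    \kappa(T\cup U)\ \le\ \kappa(T)+\sum_{v\in V}\bigl(|U_v|-f_v(T)\bigr)^+ .
  \]
\end{lemma}

\begin{proof}
  Adding one edge raises $\kappa$ by at most one. We claim that adding an
  edge $e$ with tail $v$ to a set $T'$ with $|T'_v|<\delta_v$ does not
  raise $\kappa$ at all. Only sets $A$ with $e\in\inn A$ are affected. For
  these we have $v\notin A$, and
  \begin{align*}
    \kappa(T')&\ge\delta(A\cup\{v\})+|T'\cap\inn(A\cup\{v\})|\\
    &\ge\delta(A)+\delta_v+|T'\cap\inn A|-|T'_v|\\
    &\ge\delta(A)+|T'\cap\inn A|+1 .
  \end{align*}
  This proves the claim. Now add the edges of $U$ to $T$ one at a time.
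  For each $v$, the claim applies to the first $f_v(T)$ edges with tail
  $v$.
\end{proof}

\subsection{Homology of the Descending Links}

\begin{lemma}\label{lem:link}
  The complex $\Sigma$ is $(D-2)$-acyclic.
\end{lemma}

\begin{proof}
  For each $T\in\Sigma$, including $T=\emptyset$, put
  \[
    M(T)=\Bigl\{U\subseteq H:\
    \sum_{v}\bigl(|U_v|-f_v(T)\bigr)^+\le D-\kappa(T)\Bigr\}.
  \]
  This complex shrinks as $T$ grows. By Lemma~\ref{lem:free}, we have
  $T\cup U\in\Sigma$ for all $U\in M(T)$. In particular
  $M(\emptyset)\subseteq\Sigma$.

  We first show that $M(T)$ is $(D-|T|-2)$-acyclic. It is the independence
  complex of a matroid, namely the union of the partition matroid with
  bounds $f_v(T)$ and the uniform matroid with bound $D-\kappa(T)$.

  If $f_v(T)>|H_v|$ for some $v$, then $H_v\ne\emptyset$ by
  \eqref{eq:tail}, and each edge in $H_v$ is a cone point of $M(T)$. If
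  $H\in M(T)$, then $M(T)$ is a simplex. In all other cases the rank is
  $\sum_v f_v(T)+D-\kappa(T)$. Apply Lemma~\ref{lem:free} to the pair
  $(\emptyset,T)$ and use $\kappa(\emptyset)=\sum_v\delta_v^+$. This gives
  \[
    \sum_v f_v(T)
    =\sum_v\delta_v^+-|T|+\sum_v\bigl(|T_v|-\delta_v^+\bigr)^+
    \ \ge\ \kappa(T)-|T| .
  \]
  So the rank is at least $D-|T|$, as required.

  Since $D\ge1$, the complex $M(\emptyset)$ has a vertex, and so does
  $\Sigma$. Let $0\le j\le D-2$. Let $Z\subseteq\Sigma\times M(\emptyset)$
  consist of the products $T\times U$ of nonempty faces with $U\in M(T)$.
  The fiber over $T$ is $(D-\dim T-3)$-acyclic. By
  Lemma~\ref{lem:fiber}(1), the first projection maps $\rH_j(Z)$ onto
  $\rH_j(\Sigma)$.

  On the other hand, $T\cup U$ is a face of $\Sigma$ for every cell
  $T\times U$ of $Z$. So the first projection is linearly homotopic,
  inside $\Sigma$, to the second projection. The second projection has
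  image in $M(\emptyset)$, and $\rH_j(M(\emptyset))=0$. Therefore
  $\rH_j(\Sigma)=0$.
\end{proof}

Thus every step in the construction of $K(l,y)$ from the point $q$ has
vanishing relative homology in degrees at most $D-1$. This proves
Proposition~\ref{prop:defect}. \qed

\section{Degree Bounds}\label{sec:bounds}

We now show that $\Delta_k(y)$ is highly acyclic when $y$ has large
capacity. The induction runs over all $y\in\N^E$, and not only over the
elements of the semigroup. Fix $k\ge1$. For positive integers $r$ and $g$,
say that $g$ \emph{suffices for} $r$ if $\Delta_k(y)$ is $(r-2)$-acyclic
for every $y\in\N^E$ with $\capa(y)\ge g$. By Lemma~\ref{lem:cap}(1), $k$
suffices for $1$.

\subsection{Splitting a Flow}

\begin{proposition}\label{prop:split}
  Let $g_1$ suffice for $r_1$, let $g_2$ suffice for $r_2$, and put
  $r=r_1+r_2$. Assume that $g_1+r-1\ge k(r-1)$. Then $g_1+g_2+2(r-1)$
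  suffices for $r$.
\end{proposition}

\begin{proof}
  Put $D=r-1$, $a=g_1+D$ and $b=a\theta$. We use these values of $D$ and
  $b$ to define the complexes of Section~\ref{sec:defect}. Let $y\in\N^E$
  satisfy $\capa(y)\ge g_1+g_2+2D$, and write $\Delta=\Delta_k(y)$ and
  $K=K(0,y)$. The complex $\Delta$ has a vertex because
  $\capa(y)\ge g_1$. We fix $0\le j\le r-2$ and prove that
  $\rH_j(\Delta)=0$.

  Let $J\subseteq\Delta*\Delta$ be the subcomplex of all faces
  $\sigma_1*\sigma_2$ with $\bar\sigma_1+\bar\sigma_2\le y$. The map
  $\pi\colon J\to\Delta$ sending $\sigma_1*\sigma_2$ to
  $\sigma_1\cup\sigma_2$ is simplicial. We identify $\Delta$ with the
  first factor of the join. Then $\Delta\subseteq J$, and $\pi$ restricts
  to the identity on $\Delta$.

  For a cube $C$, let $C^-$ and $C^+$ be its smallest and its largest
  vertex. Let $Z\subseteq J\times K$ consist of the cells
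  $(\sigma_1*\sigma_2)\times C$ with
  \[
    \bar\sigma_1\le C^-\qquad\text{and}\qquad\bar\sigma_2\le y-C^+ .
  \]
  These conditions pass to faces, so $Z$ is a subcomplex. Put
  $Z'=Z\cap(\Delta\times K)$.

  \emph{Step 1: $\rH_j(Z)=0$.}
  We project to $K$. As $\capa(y)\ge a$, Lemma~\ref{lem:cap}(1) and
  Proposition~\ref{prop:defect} show that $K$ is $(r-2)$-acyclic. The
  fiber over a cube $C$ is the join
  \[
    \Delta_k(C^-)*\Delta_k(y-C^+).
  \]
  Both $C^-$ and $C^+$ have defect at most $D$. By Lemma~\ref{lem:cap}(2),
  \[
    \capa(C^-)\ge a-D=g_1,\qquad
    \capa(y-C^+)\ge\capa(y)-a-D\ge g_2 .
  \]
  So the two factors are $(r_1-2)$-acyclic and $(r_2-2)$-acyclic, and
  their join is $(r-2)$-acyclic. By Lemma~\ref{lem:fiber}(2), $\rH_j(Z)$
  injects into $\rH_j(K)=0$.

  \emph{Step 2: $\rH_j(Z')\to\rH_j(\Delta)$ is surjective.}
  The fiber of $Z'$ over $\sigma\in\Delta$ is $K(\bar\sigma,y)$. In
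  Lemma~\ref{lem:fiber}(1) only the faces with $\dim\sigma\le j$ impose a
  condition. For these, $k|\sigma|\le k(r-1)\le a$ by our assumption on
  $g_1$. We have $\partial\bar\sigma=k|\sigma|\theta$, and so
  \[
    \capa(y-\bar\sigma)=\capa(y)-k|\sigma|\ \ge\ a-k|\sigma|\ \ge\ 0 .
  \]
  Lemma~\ref{lem:cap}(1) provides an $x\in\N^E$ with $x\le y-\bar\sigma$
  and $\partial x=(a-k|\sigma|)\theta$. Then $q=\bar\sigma+x$ lies between
  $\bar\sigma$ and $y$, and $\partial q=b$. By
  Proposition~\ref{prop:defect} the fiber is $(r-2)$-acyclic, so
  Lemma~\ref{lem:fiber}(1) applies.

  The projection $Z'\to\Delta$ factors as
  $Z'\hookrightarrow Z\to J\xrightarrow{\pi}\Delta$. By Step~1 it induces
  zero on $\rH_j$, and by Step~2 it induces a surjection. Hence
  $\rH_j(\Delta)=0$.
\end{proof}

\subsection{Solving the Recursion}

\subsub{Splitting in Halves}
Let $k=1$. Then the assumption on $g_1$ in Proposition~\ref{prop:split}
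always holds. We claim that
\[
  g(r)=r+2(r-1)\lceil\log_2 r\rceil
\]
suffices for $r$. This is true for $r=1$. For $r\ge2$ take
$r_1=\lceil r/2\rceil$ and $r_2=\lfloor r/2\rfloor$, and put
$\lambda=\lceil\log_2r\rceil$. Then $\lceil\log_2r_i\rceil\le\lambda-1$
for $i=1,2$, so that
\[
  g(r_1)+g(r_2)+2(r-1)\ \le\ r+2(r-2)(\lambda-1)+2(r-1)\ \le\ g(r).
\]
The claim follows by induction.

An element $z$ of degree $j$ in the semigroup of $P$ has capacity $j$.
Take $r=p+1$. By \eqref{eq:betti}, there is no minimal $p$-th syzygy in
multidegree $z$ if
\[
  j\ \ge\ p+1+2p\lceil\log_2(p+1)\rceil .
\]
This is Theorem~\ref{thm:syz}. \qed

\subsub{Splitting Off One Point}
Now let $k$ be arbitrary. We claim that $kr+r(r-1)$ suffices for $r$.
Again this is true for $r=1$. For $r\ge2$ apply
Proposition~\ref{prop:split} with $r_1=r-1$, $r_2=1$ and
\[
  g_1=k(r-1)+(r-1)(r-2),\qquad g_2=k .
\]
Its assumption holds because $g_1\ge k(r-1)$, and we have
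$g_1+g_2+2(r-1)=kr+r(r-1)$.

Suppose that $k\ge p(p+1)$ and $1\le i\le p$. An element $z$ of degree at
least $i+2$ in the semigroup of $kP$ satisfies
\[
  \capa(z)\ \ge\ k(i+2)\ \ge\ k(i+1)+i(i+1).
\]
Taking $r=i+1$, we find $\rH_{i-1}(\Delta_k(z))=0$. By \eqref{eq:betti},
this is Theorem~\ref{thm:Np}. \qed

\section{Koszul Multiples}\label{sec:koszul}

To pass from syzygies over $S$ to syzygies over $R=R_P$, we use three
classical results.

\subsub{Regularity}
Since $R$ is normal, it is Cohen--Macaulay, and its regularity is the
degree of the $h^*$-polynomial of $P$. This degree is at most $d$
\cite[\S6.3]{BH}. Hence $t_p(P)\le p+d$ for all $p$.

\subsub{Serre's Inequality}
Let $n$ be the number of variables of $S$, and put
$\beta_{p,j}=\dim_\K\Tor^S_p(R,\K)_j$. In its graded form, Serre's
inequality \cite[Proposition~3.3.2]{Av} states that, coefficientwise,
\begin{equation}\label{eq:serre}
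  \sum_{i,j}\dim_\K\Tor^R_i(\K,\K)_j\;u^iw^j\ \le\
  \frac{(1+uw)^n}{1-\sum_{p\ge1}\sum_j\beta_{p,j}\,u^{p+1}w^j} .
\end{equation}

\subsub{Backelin's Theorem}
The \emph{rate} of $R$ is the supremum of $(j-1)/(i-1)$ over all $i\ge2$
and all $j$ with $\Tor^R_i(\K,\K)_j\ne0$. The $k$-th Veronese subring of
$R$ is Koszul whenever $k\ge\rate(R)$ \cite{Ba}; see also \cite{ERT}.

\medskip

Let $d\ge2$, and put $\rho=2\lceil\log_2d\rceil+1$, so that $\rho\ge3$.
For $p<d$, Theorem~\ref{thm:syz} gives $t_p(P)\le\rho p$. For $p\ge d$,
the regularity bound gives $t_p(P)\le2p\le\rho p$.

Suppose that $\Tor^R_i(\K,\K)_j\ne0$ with $i\ge2$. By \eqref{eq:serre},
there are integers $i_0,s\ge0$ and $p_1,\dots,p_s\ge1$ such that
\[
  i=i_0+\sum_{\nu=1}^s(p_\nu+1)\qquad\text{and}\qquad
  j\le i_0+\sum_{\nu=1}^s t_{p_\nu}(P).
\]
If $s=0$, then $j\le i$. If $s\ge1$, then $j\le\rho(i-s)\le\rho(i-1)$. In
both cases $j-1\le\rho(i-1)$, and we conclude that
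\[
  \rate(R_P)\ \le\ 2\lceil\log_2 d\rceil+1 .
\]
Since $R_{kP}$ is the $k$-th Veronese subring of $R_P$,
Theorem~\ref{thm:koszul} follows. \qed

\section{Outlook}

We do not know whether the logarithm in Theorem~\ref{thm:syz} is needed.
It appears because each round of halving pays for its own defects. By the
argument of Section~\ref{sec:koszul}, a bound linear in $p$ would give one
dilation factor that makes every flow polytope Koszul.

Our argument treats smooth and singular flow polytopes alike. So it cannot
by itself reach the dilation factor one, which fails for $B_3$. A proof
that all smooth flow polytopes are Koszul would have to use smoothness to
recover the capacity lost in Proposition~\ref{prop:split}.

Finally, apart from the theorem of Gale and Hoffman, the graph matters
mainly in Section~\ref{sec:defect}, where a unit of defect can be moved
along an edge at no cost. It would be interesting to find a substitute for
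this move for other totally unimodular systems, or for matroid base
polytopes.

\end{document}
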